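\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathrm{E}}
\begin{document}
\title{Scaling of the frozen core of critical random Boolean networks with any number of inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the scaling laws for nonfrozen and relevant nodes in critical Kauffman networks with an arbitrary number $K\ge2$ of inputs per node. Earlier derivations build the frozen core from the nodes with constant functions, a construction that is known to break down in the standard biased networks with $K\ge5$. We replace it by an entropy argument that controls all $2^N$ initial states at once. It follows that all attractors, however small their basins, lie in one subcube whose dimension is of order $N^{2/3}$, and we obtain the limit distribution of this dimension. The mean number of nonfrozen nodes is of order $N^{2/3}$. The mean number of relevant nodes and the logarithm of the number of attractors are of order $N^{1/3}$. The proof covers every critical distribution of functions that is symmetric under negation of inputs and in which a function can reduce to an exclusive or of two inputs. This includes the biased networks for every $K$ and networks without any constant function. Throughout the frozen phase of the symmetric ensembles, the mean number of nonfrozen nodes is bounded.
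\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Kauffman proposed random Boolean networks as a minimal model of gene regulation \cite{kauffman}, and they have become a standard example of disordered dynamics on a directed graph \cite{review}. Each of $N$ binary nodes reads $K$ randomly chosen nodes and applies a randomly chosen Boolean function to them. Inputs and functions are drawn once and all nodes are updated in parallel, so that every trajectory ends on a periodic orbit, called an attractor.

The mean number $\lambda$ of nodes that respond to the flip of a single node separates a frozen phase, $\lambda<1$, from a chaotic phase, $\lambda>1$ \cite{derrida}. In \emph{critical} networks, $\lambda=1$, only a small part of the system is expected to take part in the long-time dynamics. A node is \emph{frozen} if it has one and the same value in every state of every attractor, and these nodes make up the \emph{frozen core}. A nonfrozen node is \emph{relevant} if a path of nonfrozen nodes leads from it to a loop of nonfrozen nodes. The relevant nodes alone decide how many attractors there are \cite{bastolla}.

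Flyvbjerg \cite{flyvbjerg} constructed frozen nodes by starting from those with constant functions and following their influence through the network. For $K=2$, Socolar and Kauffman \cite{socolar} found of the order of $N^{2/3}$ nonfrozen and $N^{1/3}$ relevant nodes. Kaufman, Mihaljev and Drossel \cite{kmd} derived these laws from a stochastic version of the construction. Mihaljev and Drossel \cite{md} extended the derivation to larger $K$ and concluded that the exponents are universal. Samuelsson and Socolar \cite{ss} obtained the distribution of the number of nodes that the construction leaves over.

These derivations need the construction to continue until a vanishing fraction of the nodes is left. M\"oller and Drossel \cite{moeller} discovered that it fails to do so in the most common ensemble, that of biased functions, as soon as $K\ge5$, and that it can stall in the frozen phase as well. They supported the exponent $2/3$ for $K=5$ by simulations with 200 random initial states per network. They also showed in mean-field approximation that two random initial states come to agree on almost all nodes. Neither argument determines the frozen core, since one attractor with an exponentially small basin could unfreeze a finite fraction of the network. The rigorous results of \cite{luczak,lynch} likewise concern a typical initial state. Counting methods see all basins, but treat one period at a time \cite{troein,marcus}, and the recent exact results on attractors in \cite{fink,bavisetty} are for $K=1$. To our knowledge it has not been shown that a critical biased network with $K\ge5$ has a frozen core of even $N-o(N)$ nodes.

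In this work we prove that it has, and that the exponents are $2/3$ and $1/3$ for every $K\ge2$. We never use the nodes with constant functions. The main step is to show that every trajectory, including those selected with full knowledge of the network, comes close to being a fixed point after a bounded time. This allows us to enter the process of \cite{md} beyond the region where it stalls, and to compute its outcome exactly from there.

Section \ref{model} defines the networks and states the results. Section \ref{counting} provides a counting bound, which is used in Section \ref{freezing} to treat all initial states. In Section \ref{trap} we confine all attractors to a small subcube and settle the frozen phase. Sections \ref{process} and \ref{fluctuations} shrink this subcube by a stochastic process and determine its final size. Section \ref{relevant} turns to the nonfrozen and relevant nodes, and Section \ref{conclusions} discusses the scope of the results.

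\section{The class of networks and the criticality condition}
\label{model}

The inputs $j_1(i),\dots,j_K(i)$ of node $i$ are drawn independently and uniformly from all $N$ nodes, and its function $f_i$ is drawn independently from a distribution $\nu$. We keep $K\ge2$ and $\nu$ fixed as $N\to\infty$. The input values of node $i$ in the state $x$ are denoted by $x_{\partial i}$, and the update is $F(x)_i=f_i(x_{\partial i})$. Node $i$ is \emph{unstable} in $x$ if $F(x)_i\ne x_i$. The letters $c,C$ denote positive constants independent of $N$, and $\asymp$ means equality up to such constants.

As in \cite{ss}, we assume throughout that $\nu$ is symmetric under negation of inputs:
\begin{equation}
f(\cdot\oplus\xi)\text{ has the same distribution as }f\text{ for every }\xi\in\{0,1\}^K .
\label{sym}
\end{equation}
A \emph{face} is obtained by leaving some inputs free and fixing the others. Let $a_j$ be the probability that $f$ is not constant on a face with $j$ randomly chosen free inputs. By (\ref{sym}) the fixed values do not matter. The sensitivity is $\lambda=Ka_1$. The parameters of \cite{md} are $\beta=a_K$ and $\omega_j=1-a_j/a_{j+1}$, and $\lambda=1$ is the criticality condition found there.

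Let $\chi$ be the probability that $f$ is the exclusive or, or its negation, on a random face with two free inputs. A function on a square changes along 0, 2 or 4 edges, so that $2a_1=a_2+\chi$. If each input is free with probability $u$, then $f$ is not constant with probability
\begin{equation}
g(u)=\sum_{j=1}^K\binom Kj u^j(1-u)^{K-j}a_j=\lambda u-\mu u^2+O(u^3),\qquad \mu=\binom K2\chi .
\label{g}
\end{equation}
The condition $\chi>0$ is the same as $\omega_1<1/2$. It excludes exactly the ``special points'' of \cite{md}.

For biased functions, each entry of the truth table is 1 with probability $p$, and $a_j=1-p^{2^j}-(1-p)^{2^j}$. At criticality $2Kp(1-p)=1$, which gives $\mu=(K-1)/4K>0$. The construction from constant functions iterates $u\mapsto g(u)$ from $u=1$. For $K=5$ we have $a_1=0.2$, $a_2=0.38$, $a_3>0.61$, $a_4>0.85$ and $a_5>0.97$. Hence $g(1/2)>1/2$, and more than half of the nodes remain undecided. This is the failure found in \cite{moeller}.

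We also need the annealed map $\phi(d)$ \cite{derrida}, the probability that the output changes when each input is flipped with probability $d$. If $A_j$ is the mean Fourier weight of $(-1)^f$ on level $j$, then $\phi(d)=\frac12\sum_jA_j[1-(1-2d)^j]$ and $\lambda=\sum_jjA_j$ \cite{odonnell}. Since $1-(1-2d)^j<2dj$ for $j\ge2$ and $0<d\le1$, we have
\begin{equation}
\phi(d)<d\qquad\text{for all }0<d\le1
\label{contract}
\end{equation}
whenever $\lambda<1$, and also when $\lambda=1$ unless all functions depend on at most one input. We shall prove three statements.

(A) \emph{Assume (\ref{contract}). For every $\epsilon>0$ there is an $n$, independent of $N$, such that with probability $1-O(1/N)$ each of the $2^N$ trajectories visits, within $n$ steps, a state with at most $\epsilon N$ unstable nodes.}

(B) \emph{If $\lambda<1$, the mean number of nonfrozen nodes is bounded as $N\to\infty$.}

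(C) \emph{Let $\lambda=1$ and $\chi>0$. The subcube constructed in Section \ref{process} is mapped into itself by $F$ and contains all attractors. Its dimension $M$ satisfies, in distribution and in the mean,}
\begin{equation}
(\mu/N)^{2/3}M\longrightarrow\zeta=\sup\{t\ge0:B(t)\ge t^2\},
\label{limit}
\end{equation}
\emph{where $B$ is a standard Brownian motion. The numbers of nonfrozen nodes, relevant nodes and attractors obey}
\begin{equation}
\langle N_{nf}\rangle\asymp N^{2/3},\qquad\langle N_{rel}\rangle\asymp N^{1/3},\qquad\langle\ln N_{att}\rangle\asymp N^{1/3}.
\label{main}
\end{equation}
\emph{These are also the typical values: $N_{nf}/N^{2/3}$, $N_{rel}/N^{1/3}$ and $(\ln N_{att})/N^{1/3}$ are bounded away from $0$ and $\infty$ in probability. The mean number of nonfrozen nodes with two nonfrozen inputs is $\asymp N^{1/3}$. The mean numbers of nonfrozen nodes with more than two nonfrozen inputs, and of relevant nodes with more than one relevant input, are bounded.}

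\section{Counting colorings of the network}
\label{counting}

Our first tool is a bound on the number of ways in which a network can be colored with prescribed local statistics. Such bounds are standard for random regular graphs \cite{bowen,bs1}. We write $H$, $I$ and $D$ for entropy, mutual information and relative entropy, and $h$ for the binary entropy function, all with natural logarithms \cite{cover}.

A coloring $y$ gives each node a color $y_i$ from a finite set. Let $P_y$ be the distribution of $(y_i,f_i,y_{\partial i})$ for a uniformly chosen node $i$. For any distribution $P$ of such a triple $(Y,f,Y_\partial)$, let $\rho$ be the distribution of $Y$, put $Q=\nu\otimes\rho^{\otimes K}$, and define
\begin{equation}
\Delta(P)=D(P_{f,Y_\partial}\|Q),\qquad\Psi(P)=H(Y|f,Y_\partial)-\Delta(P).
\end{equation}
Thus $\Delta$ vanishes exactly when the input colors behave as the annealed approximation assumes. The function $\Psi$ is upper semicontinuous, because $D$ is lower semicontinuous.

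At most $e^{NH(Y)}$ colorings have the color frequencies $\rho$. For each of them the $N$ pairs $(f_i,y_{\partial i})$ are independent with distribution $Q$. The probability that $P_y=P$ is therefore at most $\exp[-N\sum_a\rho(a)D(P(\cdot|Y=a)\|Q)]$. The sum in the exponent equals $I(Y;f,Y_\partial)+\Delta(P)$. Consequently, the mean number of colorings with $P_y=P$ is at most $e^{N\Psi(P)}$.

For $n\ge2$, we call a network with $N\ge n$ nodes \emph{$n$-typical} if it has two properties. First, for every set of at most $n$ colors and every $P$,
\begin{equation}
\#\{y:P_y=P\}\le e^{N[\Psi(P)+1/n]}.
\label{count}
\end{equation}
Second, for all but $N/n$ nodes, the input paths of lengths $0,\dots,n$ that start at the node all end at different nodes. Only polynomially many $P$ can occur, so Markov's inequality shows that the first property fails with exponentially small probability. The mean number of exceptions to the second property is bounded. For fixed $n$, a network is thus $n$-typical with probability $1-O(1/N)$.

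In an $n$-typical network, small sets have few outputs. Take a set of at most $\eta N$ nodes, $\eta<1$, and let $\eta_k$ be the fraction of nodes whose $k$th input lies in it. Color the nodes by membership in the set. Equation (\ref{count}) gives $\Delta\le\ln2+1$, whereas $\Delta\ge\eta_k\ln(1/\eta)-\ln2$. Hence
\begin{equation}
\eta_k\le3/\ln(1/\eta).
\label{outputs}
\end{equation}

\section{Freezing from every initial state}
\label{freezing}

We now prove (A). The idea is that a trajectory which violates the annealed approximation is never alone. By redrawing its state at random we produce so many other violating trajectories that (\ref{count}) is exceeded. Randomizing a coloring in order to sharpen an entropy inequality is an idea of Backhausz and Szegedy \cite{bs2}. Here the randomization has to be adapted to the dynamics.

\subsection{A stationary limit}

It suffices to find an $n$ for which the conclusion of (A) holds in every $n$-typical network. Suppose that there is none. Then for every $n$ there is an $n$-typical network with a trajectory $x(t)$ that has more than $\epsilon N$ unstable nodes at all times $0\le t\le n$. Put $x(t)=x(0)$ for $t<0$.

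Consider the infinite $K$-ary tree with root $o$, in which $v$ has the children $v1,\dots,vK$. The children of the root are written $1,\dots,K$. Map the root to a uniformly chosen node of the network, and the children of each vertex to the inputs of its image. Each vertex then carries a function $f_v$ and a binary sequence $X_v(t)$, $t\in\mathbb Z$. The space of these configurations is compact, and so their distribution has a weak limit $\Theta_\infty$ along a subsequence of $n$.

Let $T$ be the time shift, and let $\mathcal K$ be the set of limit points of $T^t\Theta_\infty$ as $t\to\infty$. This set is compact and invariant under $T$ and $T^{-1}$. It therefore carries a $T$-invariant probability measure $\pi$. Under every $\Theta\in\mathcal K$ we have, for all $v$ and $t$,
\begin{equation}
X_v(t+1)=f_v\big(X_{v1}(t),\dots,X_{vK}(t)\big),\qquad\Theta\big(X_o(t)\ne X_o(t+1)\big)\ge\epsilon .
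\label{active}
\end{equation}

The bound (\ref{outputs}) passes to $\Theta$, first for events that involve finitely many coordinates and then by approximation for all events. Hence the distribution of the subtree at a child of the root, and by iteration at any vertex, is absolutely continuous with respect to $\Theta$. We shall use this in the following form: \emph{what holds almost surely at the root holds almost surely at every vertex}, and likewise for convergence in probability.

\subsection{Redrawing the state}

Fix $\Theta\in\mathcal K$, an integer $L\ge1$ and a measurable function $\psi$ from binary sequences to $[0,1]$. Given the configuration, draw independent bits $W_v(0)$ with means $\psi(X_v)$, and let them evolve with the functions $f_v$. Color each vertex with the sequence $W_v[0,L]=(W_v(0),\dots,W_v(L))$. Let $P_L$ be the joint distribution of the color of the root, its function and the colors of its children. We claim that
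\begin{equation}
\Psi(P_L)\ge\E_\Theta\,h(\psi(X_o)).
\label{redraw}
\end{equation}

Assume first that $\psi$ depends on finitely many coordinates, and that $\Theta$ is replaced by $T^t\Theta_\infty$. Perform the same random experiment in the finite networks, and call the resulting coloring $y$. Almost all input trees of depth $L+1$ consist of distinct nodes, so the mean of $P_y$ tends to $P_L$. By repeated use of (\ref{outputs}), each node belongs to only $o(N)$ of these trees, so the variance of $P_y$ tends to zero. There is thus a set $\mathcal X$ of redrawn states, of probability $1-o(1)$, on which $P_y\to P_L$ uniformly.

The redrawn state has entropy $N[\E\,h(\psi(X_o))+o(1)]$, and this entropy is at most $\ln|\mathcal X|+o(N)$. Different states give different colorings, and there are only polynomially many possible $P_y$. By (\ref{count}) and semicontinuity, $\ln|\mathcal X|\le N[\Psi(P_L)+o(1)]$. This proves (\ref{redraw}) in the present case.

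Both $P_L$ and the right-hand side of (\ref{redraw}) are continuous in $\Theta$, so the inequality extends to $\mathcal K$. A general $\psi$ is a limit in probability of functions of finitely many coordinates. The convergence holds at every vertex, and semicontinuity gives (\ref{redraw}) again.

Finally, $W_o[1,L]$ is determined by $f_o$ and the colors of the children. Therefore (\ref{redraw}) implies
\begin{equation}
\Delta(P_L)\le H_\Theta\big(W_o(0)\,\big|\,W_o[1,L]\big)-\E_\Theta\,h(\psi(X_o)).
\label{key}
\end{equation}
We shall find a $\psi$ for which the right-hand side tends to zero.

\subsection{The long-time bias of a node}

From now on we draw $\Theta$ from $\pi$, and then the configuration from $\Theta$. The pair is stationary under the simultaneous shift. If a process $V(t)$ with finitely many values is stationary jointly with $\Theta$, then
\begin{equation}
I\big(V[0,n);V[n,\infty)\,\big|\,\Theta\big)=o(n).
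\label{sublinear}
\end{equation}
Indeed, by the chain rule the left-hand side is the sum over $0\le r<n$ of $H(V(0)|V[1,r],\Theta)-H(V(0)|V[1,\infty),\Theta)$, and these terms decrease to zero.

Let $\mathcal T_n$ be the $\sigma$-algebra generated by $\Theta$ and $X_o[n,\infty)$, and let $\mathcal T=\bigcap_n\mathcal T_n$. Define
\begin{equation*}
b_{t,n}(X_o)=\E[X_o(t)|\mathcal T_n],\qquad b_t(X_o)=\lim_{n\to\infty}b_{t,n}(X_o)=\E[X_o(t)|\mathcal T].
\end{equation*}
These functions also depend on $\Theta$. The \emph{bias} $b_t$ is what the remote future of a node reveals about its value at time $t$. We show that it obeys the closed equation
\begin{equation}
b_{t+1}(X_o)=\bar f_o\big(b_t(X_1),\dots,b_t(X_K)\big),
\label{closed}
\end{equation}
where $\bar f$ is the mean output of $f$ for independent inputs with the given means.

Put $V(t)=(f_o,X_1(t),\dots,X_K(t))$. Let $\mathcal G_n$ be generated by $\Theta$ and $V[n,\infty)$, and let $\mathcal G=\bigcap_n\mathcal G_n$. We shall identify both sides of (\ref{closed}) with $\E[X_o(t+1)|\mathcal G]$.

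Let $D_t(\Theta)$ be the relative entropy of the distribution of $V[t,\infty)$ with respect to the product of $\nu$ and $K$ copies of the distribution of $X_o[t,\infty)$. Choosing $\psi(X)=X(0)$ in (\ref{key}) and letting $L\to\infty$ gives $D_0\le\ln2$. Now $D_t(\Theta)=D_0(T^t\Theta)$ is nonincreasing in $t$, while its mean is independent of $t$. Hence $D_t=D_n$ almost surely for all $t<n$. By the chain rule for relative entropy, the conditional distribution of $V[t,n)$ given $\mathcal G_n$ is then the same as under the product measure. In particular,
\begin{equation*}
\E[X_o(t+1)|\mathcal G_n]=\bar f_o\big(b_{t,n}(X_1),\dots,b_{t,n}(X_K)\big).
\end{equation*}
Letting $n\to\infty$, the backward martingale theorem identifies the right-hand side of (\ref{closed}).

For the left-hand side we use an argument that is familiar from the theory of Pinsker factors \cite{rokhlin}. The $\sigma$-algebra $\mathcal G$ is shift invariant, so the chain rule gives
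\begin{equation*}
I\big(X_o[1,n];\mathcal G\,\big|\,\mathcal T_{n+1}\big)=n\,I\big(X_o(0);\mathcal G\,\big|\,\mathcal T_1\big).
\end{equation*}
Here $X_o[1,n]$ is a function of $V[0,n)$, and both $\mathcal G$ and $\mathcal T_{n+1}$ are contained in $\mathcal G_n$. The left-hand side is therefore $o(n)$ by (\ref{sublinear}), and so it vanishes for every $n$. Thus
\begin{equation*}
\E[X_o(1)|\mathcal G,\mathcal T_{n+1}]=\E[X_o(1)|\mathcal T_{n+1}].
\end{equation*}
The conditioning on the left lies between $\mathcal G$ and $\mathcal G_n$. As $n\to\infty$ the left-hand side therefore tends in mean square to $\E[X_o(1)|\mathcal G]$, and the right-hand side tends to $b_1(X_o)$. With stationarity, this proves (\ref{closed}).

\subsection{Vanishing of the activity}

We now redraw the state with $\psi=b_0$. Equation (\ref{closed}) holds at every vertex, and the children of a vertex depend on disjoint sets of redrawn bits. By induction on $t$, the bit $W_v(t)$ has mean $b_t(X_v)$, given the configuration. The bits $W_o(0),W_o(1),\dots$ depend on different levels of the tree and are thus conditionally independent. Extending them to negative times in the same way, we obtain a stationary triple $(\Theta,X_o,W_o)$.

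The means $b_t(X_o)$ are measurable with respect to $\mathcal T$. Hence
\begin{equation*}
H\big(W_o[0,n)\,\big|\,\Theta\big)=n\,\E\,h(b_0(X_o))+I\big(W_o[0,n);\mathcal T\,\big|\,\Theta\big).
\end{equation*}
The last term is $o(n)$, by (\ref{sublinear}) applied to the pair $(X_o,W_o)$. In other words, the bias contributes no entropy per time step, as in the filtering problem of Furstenberg \cite{furstenberg}. It follows that $H(W_o(0)|W_o[1,L],\Theta)\to\E\,h(b_0(X_o))$ as $L\to\infty$.

The $\pi$-average of the right-hand side of (\ref{key}) therefore tends to zero. Since $0\le\Delta(P_1)\le\Delta(P_L)$, we obtain $\Delta(P_1)=0$ for almost every $\Theta$. The annealed approximation is thus exact for the redrawn process.

Let $d_t$ be the probability, given $\Theta$, that $W_o(t)\ne W_o(t+1)$. From $\Delta(P_1)=0$ and (\ref{sym}) we get $d_1=\phi(d_0)$. Stationarity gives $\E\,d_1=\E\,d_0$, and (\ref{contract}) then forces $d_0=0$. Two independent bits agree almost surely only if their means are both 0 or both 1. Hence $b_0(X_o)=b_1(X_o)\in\{0,1\}$. A bit whose conditional mean is 0 or 1 equals this mean, so that $X_o(0)=X_o(1)$ almost surely. This contradicts (\ref{active}), and (A) is proved.

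\section{A trap space that contains all attractors}
\label{trap}

Statement (A) leaves open that different attractors fluctuate on different nodes, which together might cover a large part of the network. We exclude this now, assuming either $\lambda<1$, or $\lambda=1$ and $\chi>0$.

A vector $\sigma\in\{0,1,*\}^N$ denotes the subcube of states that agree with it wherever $\sigma_i\ne*$. The nodes with $\sigma_i=*$ are \emph{free}, and $|\sigma|$ is their number. Let $\Phi(\sigma)_i$ be the value of $f_i$ if it is constant on the face $\sigma_{\partial i}$, and $*$ otherwise. If $\Phi(\sigma)_i=\sigma_i$ at all nodes that are not free, no trajectory can leave $\sigma$, and we call $\sigma$ a \emph{trap space}. For fixed $\sigma$, the symbols $\Phi(\sigma)_i$ are independent. By (\ref{sym}) their distribution depends only on $|\sigma|$, and $*$ has probability $g(|\sigma|/N)$.

The \emph{closure} of a state $x$ and a set $E$ of nodes is the subcube obtained by freeing the nodes of $E$ in $x$, and then repeatedly freeing any node whose function is not constant on its current face. The order is immaterial. If $E$ contains the unstable nodes of $x$, the closure is a trap space.

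Using (\ref{g}), fix a small $\delta>0$ with the following property on $(0,\delta]$. In the frozen phase, $g(u)\le\lambda'u$ for some $\lambda'<1$. In the critical case, $g(u)/u$ is decreasing and at most $1-\mu u/2$. We then choose small constants $\gamma$, $\gamma'$ and $s$ in this order, with $0<s<\gamma'<\gamma/3$. In the critical case let $R$ consist of the first $r=\lceil sN\rceil$ nodes, and in the frozen phase let $R$ be empty and $r=0$. The nodes of $R$ are kept free artificially, which moves the problem away from the critical point. Let $\mathcal E$ be the family of trap spaces $\sigma$ with
\begin{equation}
|\sigma|\le\delta N,\qquad\sigma_i=*\ \ (i\in R),\qquad\Phi(\sigma)_i=\sigma_i\ \ (i\notin R).
\end{equation}
The following three properties hold with probability $1-O(e^{-cN})$.

(i) \emph{For every $x$ and every $E$ that has at most $\gamma N$ nodes and contains the unstable nodes of $x$, the closure has at most $\delta N$ free nodes.}

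Fix $E$ and put $k=\lfloor\delta N\rfloor$. For given $x$, replace each $f_i$ by $f_i(\cdot\oplus x_{\partial i})$. By (\ref{sym}) this preserves the distribution of the network. It turns the closure of $(x,E)$ into that of $(0,E)$, with the same free nodes, and it turns the condition on $x$ into $x_i=f_i(0)$ for $i\notin E$. Exactly $2^{|E|}$ states satisfy the latter condition. The mean number of states that violate (i) with this $E$ is thus $2^{|E|}$ times the probability that the closure of $(0,E)$ has more than $k$ free nodes.

To bound this probability, free the nodes one at a time, as is usual in bootstrap percolation \cite{janson}, and continue arbitrarily once the closure is complete. Each input that has not yet been freed is equally likely to point to any of the remaining nodes. The positions of the inputs in the order of freeing are therefore independent and uniform, and independent of the functions. After $k$ steps, the number of functions that are not constant is thus $\Bin(N,g(k/N))$. If the closure has more than $k$ free nodes, this number exceeds $k-|E|$. Summing over $E$, the probability that (i) fails is at most
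\begin{equation*}
e^{N[h(\gamma)+\gamma\ln2]}\Pr\big[\Bin(N,g(\delta))>(\delta-\gamma)N-1\big].
\end{equation*}
Since $g(\delta)<\delta$, Hoeffding's inequality makes this exponentially small for small $\gamma$.

(ii) \emph{Any two states with at most $\gamma'N$ unstable nodes each differ on at most $\gamma N/3$ nodes.}

We count pairs, as is done for exact fixed points in \cite{marcus}. By (\ref{sym}), the distribution of $(F(x),F(x'))$ is the same for all pairs at Hamming distance $k$, and the distance of the images is $\Bin(N,\phi(k/N))$. A given pair of images is within distance $\gamma'N$, in each component, of at most $e^{2Nh(\gamma')}$ pairs $(x,x')$. The mean number of offending pairs at distance $k$ is therefore at most
\begin{equation*}
e^{2Nh(\gamma')}\Pr\big[\Bin(N,\phi(k/N))\ge k-2\gamma'N\big].
\end{equation*}
By (\ref{contract}) this is exponentially small, uniformly in $k>\gamma N/3$, for small $\gamma'$.

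(iii) \emph{Every $\sigma\in\mathcal E$ has $|\sigma|\le\gamma'N$.}

All $\sigma$ with $k$ free nodes give the same distribution of $\Phi(\sigma)$. Summing over them yields, for $r\le k\le\delta N$,
\begin{equation}
\big\langle\#\{\sigma\in\mathcal E:|\sigma|=k\}\big\rangle=\Pr\big[r+\Bin(N-r,g(k/N))=k\big].
\label{first}
\end{equation}
As $u-g(u)$ is positive on $[\gamma',\delta]$, this is exponentially small for $k>\gamma'N$ when $s$ is small.

These properties imply that any two members $\sigma,\sigma'$ of $\mathcal E$ lie in a common member. Choose states $x\in\sigma$ and $x'\in\sigma'$. Only free nodes can be unstable, so by (iii) and (ii) these states differ on at most $\gamma N/3$ nodes. Let $E$ be the set of nodes that are free in $\sigma$ or in $\sigma'$, or on which the two have opposite values. Then $|E|\le\gamma N$, and by (i) the closure $\tau$ of $(x,E)$ has at most $\delta N$ free nodes. It contains $\sigma$ and $\sigma'$. For $i\in E\setminus R$, the function $f_i$ takes both values on the faces $\sigma_{\partial i}$ and $\sigma'_{\partial i}$ together, so $\Phi(\tau)_i=*$. For the nodes freed later this holds by construction. Hence $\tau\in\mathcal E$, and $\mathcal E$ has at most one maximal member.

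We call a network \emph{good} if it satisfies (i)--(iii) and the conclusion of (A) with $\epsilon=\gamma'$. This has probability $1-O(1/N)$. In a good network, each attractor contains a state $x$ whose set $E_0$ of unstable nodes has at most $\gamma'N$ elements. The closure $\tau$ of $(x,E_0\cup R)$ is a trap space with $|\tau|\le\delta N$. It contains the whole attractor, including the predecessor of $x$ on it. For $i\in E_0$, the function $f_i$ takes different values on $x$ and on this predecessor, so $\Phi(\tau)_i=*$. Hence $\tau\in\mathcal E$.

We have thus shown that \emph{in a good network, $\mathcal E$ has a greatest member $\sigma^*$, and $\sigma^*$ contains every attractor.}

This settles the frozen phase. There $r=0$, and the Chernoff bound shows that (\ref{first}) is at most $e^{-(1-\lambda')^2k/2}$. Good networks contribute at most $\sum_kke^{-(1-\lambda')^2k/2}$ to $\langle N_{nf}\rangle$, and the others at most $N\cdot O(1/N)$. This proves (B). From now on $\lambda=1$ and $\chi>0$.

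\section{A stochastic process inside the trap space}
\label{process}

The trap space $\sigma^*$ depends on the network in a complicated way. Nevertheless, the distribution of the network on its free nodes is simple.

Fix $\sigma$, with a set $U\supseteq R$ of $k\le\delta N$ free nodes. The event that $\sigma$ is a maximal member of $\mathcal E$ requires $\Phi(\sigma)_i=*$ for $i\in U\setminus R$. It places no other condition on the functions and inputs of the nodes in $U$, because these equations remain true automatically in any larger subcube. Given this event, the nodes of $U$ are therefore independent. Those in $R$ have their original distribution, and the others are conditioned on $\Phi(\sigma)_i=*$. We denote this distribution by $\Pr_\sigma$, and the probability of the event by $p_\sigma$.

Let $Y$, with $0\le Y\le1$, be any function of $\sigma$ and of the functions and inputs of its free nodes. Then $\sum_\sigma p_\sigma\E_\sigma Y$ is the mean of the sum of $Y$ over the maximal members of $\mathcal E$. When (i)--(iii) hold, the latter sum has at most one term.

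To handle the remaining networks, note that the distribution of $(\Phi(\sigma),\Phi(\sigma'))$ depends only on the nine frequencies of the pairs $(\sigma_i,\sigma'_i)$. As in (\ref{first}), each choice of frequencies contributes at most 1 to $\langle|\mathcal E|^2\rangle$, so that $\langle|\mathcal E|^2\rangle\le(N+1)^9$. By the Cauchy--Schwarz inequality, the networks that violate (i)--(iii) contribute an exponentially small amount. Consequently,
\begin{equation}
\big\langle Y(\sigma^*)\,1_{\rm good}\big\rangle=\sum_\sigma p_\sigma\E_\sigma Y+O(1/N),\qquad\sum_\sigma p_\sigma=1+O(1/N).
\label{transfer}
\end{equation}
All quantities in (C) are at most $CN$. Their means are thus changed by at most $O(1)$ if we compute them with the distributions $\Pr_\sigma$ and disregard the networks that are not good.

By (\ref{first}) and Hoeffding's inequality, the $\sigma$ with $|k-r-(N-r)g(k/N)|>N^{3/5}$ have total weight at most $2Ne^{-2N^{1/5}}$, and we discard them. Since $g(k/N)\ge g(s)>0$, the remaining ones satisfy
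\begin{equation}
\kappa=\frac1N\Big[r+\frac{k-r}{g(k/N)}\Big]=1+O(N^{-2/5}).
\label{kappa}
\end{equation}
All estimates below are uniform over these $\sigma$.

We now release the nodes of $R$ and run the process of \cite{kmd,md} inside $\sigma$. First the nodes outside $U$ are removed, each with its value $\sigma_i$. Then, as long as some remaining node has a function that is constant given the values of the removed nodes, the first such node is removed with this constant value. The process stops with $M$ nodes left.

The removed values define a trap space with $M$ free nodes. It contains every attractor that lies in $\sigma$. Indeed, every state of an attractor is the image of another one, so a function that is constant on the current subcube fixes its node on all these attractors. For $\sigma=\sigma^*$ this is the subcube of statement (C). If the network is not good, we take the whole state space.

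To find the distribution of $M$, consider first the unconditioned network. After the stop, remove the remaining nodes in the order of their labels, with value 0. By (\ref{sym}) we may write $f_i=f_i^0(\cdot\oplus\xi_i)$, with $f^0_i$ drawn from $\nu$ and independent uniform bits $\xi_{il}$. When the $l$th input of $i\in U$ is removed, record the number of nodes present just before, which we call its rank. Record also its value plus $\xi_{il}$, modulo 2.

Before this moment, the process has used neither $\xi_{il}$ nor any information about which of the remaining nodes this input is. The ranks are therefore uniform on $\{1,\dots,N\}$, the recorded bits are uniform, and all of them are independent of each other and of the $f_i^0$. Let $n_i$ be the smallest number of remaining nodes at which $f_i$ is still not constant, with $n_i=\infty$ for a constant function. It is determined by $f_i^0$ and the records of node $i$. The $n_i$ are thus independent, with $\Pr[n_i\le n]=g(n/N)$. The distribution $\Pr_\sigma$ is obtained by conditioning on $n_i\le k$ for $i\in U\setminus R$, which preserves the independence.

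Put $Z_n=\#\{i\in U:n_i\le n\}$ for $n\le k$. Until the process stops, all nodes counted by $Z_n$ are among the $n$ remaining ones, and it stops when they are all of them. Hence
\begin{equation}
M=\max\{n\le k:Z_n\ge n\},\qquad\E_\sigma Z_n=\kappa Ng(n/N).
\label{stop}
\end{equation}
The difference $n-Z_n$ is the content of the container of frozen nodes in \cite{md}. Its mean is, up to the factor $\kappa$, what results from continuing the container equations formally through the region where this content is negative \cite{moeller}. Equations (\ref{transfer}) and (\ref{stop}) justify this continuation.

The course of the process until it stops at $M=m$ is determined by the records of the nodes with $n_i>m$. Of the surviving nodes it reveals only that $n_i\le m$. Given $M=m$, they therefore form a \emph{reduced network} of $m$ independent nodes. With $u=m/N$, each has $j\ge1$ free inputs with probability
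\begin{equation}
q_j=\binom Kj u^j(1-u)^{K-j}a_j/g(u),
\label{reduced}
\end{equation}
and a nonconstant function of them. These inputs are independent and uniform among the $m$ nodes. Since $a_2\ge\chi>0$, we have $q_2\asymp m/N$. Moreover $q=\sum_{j\ge2}q_j\le Cm/N$ and $\sum_{j\ge3}q_j\le Cm^2/N^2$.

\section{Fluctuations and the size of the trap space}
\label{fluctuations}

We first bound the tail of $M$. Given $n_i\le n$, the probability that $n_i\le n-1$ is $g((n-1)/N)/g(n/N)$. Hence $Z_n/g(n/N)$ is a martingale as $n$ decreases. (A corresponding conserved mean appears in \cite{ss}.) Since $u/g(u)$ increases on $(0,\delta]$, the event $M\ge m$ implies that this martingale reaches $m/g(m/N)$ at some $n\ge m$. Doob's inequality gives, for $\theta>0$,
\begin{equation*}
\Pr\nolimits_\sigma[M\ge m]\le e^{-\theta m}\,\E_\sigma e^{\theta Z_m}\le\exp\big[-\theta m+(e^\theta-1)\E_\sigma Z_m\big].
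\end{equation*}
For $N^{2/3}\le m\le k$ and large $N$, Eqs.~(\ref{kappa}) and (\ref{stop}) give $m-\E_\sigma Z_m\ge\mu m^2/4N$. With $e^\theta=m/\E_\sigma Z_m$, the exponent is at most $-(m-\E_\sigma Z_m)^2/2m$. Therefore
\begin{equation}
\Pr\nolimits_\sigma[M\ge m]\le\exp\Big(-\frac{\mu^2m^3}{32N^2}\Big),
\label{tail}
\end{equation}
and $\E_\sigma M^a\le C_aN^{2a/3}$ for every $a>0$.

Next, fix $t_1$ and consider $n\le t_1N^{2/3}$. The nodes of $R$ and of $U\setminus R$ form two groups of identically distributed $n_i$, each of which falls in this range with probability $O(N^{-1/3})$. A binomial distribution differs from the Poisson distribution of the same mean by at most its success probability, in total variation \cite{barbour}. Up to an error of probability $O(N^{-1/3})$, we may therefore replace $Z_n$ in this range by a Poisson process of unit rate, evaluated at the times
\begin{equation*}
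\kappa Ng(n/N)=n-\mu n^2/N+o(N^{1/3}).
\end{equation*}
By the invariance principle, the process $N^{-1/3}(Z_n-n)$ at $n=\lfloor tN^{2/3}\rfloor$ converges to $B(t)-\mu t^2$ on $[0,t_1]$.

For $t_0>0$, the maximum of the limit over $[t_0,t_1]$ has no atom at zero, because $B(t_0)$ has a density and is independent of the later increments. We use (\ref{stop}), and let $t_1\to\infty$ with the help of (\ref{tail}). This yields
\begin{equation*}
\Pr\nolimits_\sigma[M\ge t_0N^{2/3}]\longrightarrow\Pr\big[B(t)\ge\mu t^2\text{ for some }t\ge t_0\big].
\end{equation*}
Brownian scaling and (\ref{transfer}) now give (\ref{limit}), and (\ref{tail}) gives the convergence of the mean. Note that $0<\zeta<\infty$ almost surely, by the law of the iterated logarithm. The distribution of the leftover nodes was studied in \cite{kmd,md,ss} for networks in which the construction from constant functions succeeds. We have found that the same process governs the networks in which it fails.

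\section{Nonfrozen nodes, relevant nodes and the number of attractors}
\label{relevant}

It remains to pass from the reduced network to the dynamics. A free node may still be frozen, so upper and lower bounds need separate arguments. We condition on $M=m\ge1$.

\subsection{Upper bounds}

Every nonfrozen node is free, so $\langle N_{nf}\rangle\le CN^{2/3}$. By (\ref{reduced}), the mean number of nodes with at least two free inputs is at most $Cm^2/N$, and the mean number with at least three is at most $Cm^3/N^2$. Averaging with (\ref{tail}) gives $O(N^{1/3})$ and $O(1)$.

Let $S$ be the set of nodes of the reduced network from which a loop can be reached. It contains all relevant nodes. Let $|S|+z$ be the total number of free inputs of its nodes. At most $z$ relevant nodes have more than one relevant input. The nodes of $S$ evolve autonomously, and the other free nodes form no loop. An attractor is therefore determined by its restriction to $S$, and $N_{att}\le2^{|S|}$.

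For a given set of $n$ nodes to equal $S$, two independent events must occur. First, its $n+z$ free inputs must map onto the set itself. Such a map is specified by a partition of the inputs into $n$ blocks and one of $n!$ assignments of the blocks. A partition is specified by $z$ pairs of inputs, namely by joining each input to the first one of its block. Given $z$, the probability is thus at most
\begin{equation*}
\frac{n!}{m^n}\,\frac1{z!}\Big(\frac{K^2n^2}{2m}\Big)^z .
\end{equation*}
Second, the first free inputs of the other $m-n$ nodes must form no loop. There are $nm^{m-n-1}$ forests on $m$ nodes with $n$ given roots, so this has probability $n/m$.

We now use $\binom mn n!/m^n\le e^{1/2-n^2/2m}$ and $(K^2n^2/m)^z/z!\le(8K^2)^ze^{n^2/8m}$. For a given set of $n$ nodes, the mean of $(8K^2)^z$ is at most $e^{Cqn}$. Hence
\begin{equation*}
\E\big[2^ze^{|S|^2/8m}\big]\le\sum_{n\ge1}\frac nm\exp\Big(\frac12-\frac{n^2}{4m}+Cqn\Big)\le e^{1/2+2C^2q^2m}\sum_{n\ge1}\frac nm\,e^{-n^2/8m}.
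\end{equation*}
The last sum is bounded, and $q^2m\le Cm^3/N^2$. Jensen's inequality gives
\begin{equation}
\E\,z\le C\big(1+m^3/N^2\big),\qquad\E\,|S|^2\le Cm\big(1+m^3/N^2\big).
\end{equation}
Averaging over $m$, we find that $z$ has bounded mean and that $|S|$ has mean $O(N^{1/3})$. This proves all upper bounds in (C). It also shows that the mean number of relevant components other than simple loops is bounded.

\subsection{Lower bounds}

Call a free node \emph{pure} if, on following free inputs backwards from it, one meets only nodes with a single free input, itself included. Such nodes copy or negate their input. The pure nodes form loops with trees attached. Let $\ell$ be their number, and $\Lambda$ the number on the loops.

Inside the trap space, the loops evolve autonomously and bijectively. Each of their $2^\Lambda$ states therefore occurs on some attractor. On an attractor, every pure node equals a loop node of its own component, or the negation of that node. All pure nodes are thus nonfrozen, and those on the loops are relevant.

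Suppose that $w$ nodes have several free inputs. If $w=0$, then $\ell=m$. Otherwise the pure nodes map into themselves, and the rest is a forest rooted at these $w$ nodes. Counting both parts gives
\begin{equation*}
\Pr[\ell=n\,|\,w]=\binom{m-w}n\frac{n^n\,w\,(m-n)^{m-n-w-1}}{m^{m-w}}=\frac w{m-n}\Pr\big[\Bin(m-w,n/m)=n\big].
\end{equation*}
For $w\le m/2$ and $n\le m/4$, Stirling's formula bounds the binomial probability by $C/\sqrt{n+1}$. Since $\E\,w\le Cm^2/N$, we obtain for $\eta\le1/4$
\begin{equation}
\Pr[\ell\le\eta m]\le C\,\frac mN\sqrt{\eta m+1}.
\label{pure}
\end{equation}
For $m$ of order $N^{2/3}$, this is $O(\sqrt\eta)+o(1)$. Given the set of pure nodes, their inputs form a uniform random map of this set into itself. For such a map, $\Pr[\Lambda=n]=(n/\ell)\prod_{i<n}(1-i/\ell)\le n/\ell$, and hence $\Pr[\Lambda\le\eta\sqrt\ell\,]\le\eta^2$.

Together with (\ref{limit}), these estimates show that $\ell/N^{2/3}$ and $\Lambda/N^{1/3}$ are bounded away from zero in probability. This gives the lower bounds on $N_{nf}$ and $N_{rel}$, in probability and hence in the mean.

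The period of any state of the loops divides twice the least common multiple of their lengths. By Landau's theorem \cite{landau}, this multiple is at most $\exp(C\sqrt{\Lambda\ln\Lambda})$. Different orbits of the loops belong to different attractors, so that
\begin{equation}
\ln N_{att}\ge(\Lambda-1)\ln2-C\sqrt{\Lambda\ln\Lambda}.
\end{equation}

Finally, consider a node with two free inputs that lie in different pure components. These inputs take all four pairs of values on the attractors, so the node is nonfrozen. Two random points of a uniform random map on $\ell$ points lie in different components with probability bounded below for large $\ell$. Indeed, the path from the first point closes within $\sqrt\ell$ steps with probability tending to $1-e^{-1/2}$. The path from the second then closes on itself without meeting the first with probability at least $\sum_{n\le\sqrt\ell}(n/\ell)(1-2/\sqrt\ell)^n$, which is bounded below.

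With probability bounded below, we have $\ell\ge cm$ by (\ref{pure}), and at least $cN^{1/3}$ nodes have two free inputs by (\ref{reduced}). Their inputs are independent of the pure part. The mean number of nonfrozen nodes with two nonfrozen inputs is therefore at least $cN^{1/3}$. This completes the proof of (C).

\section{Conclusions}
\label{conclusions}

We have proved that critical networks have of the order of $N^{2/3}$ nonfrozen and $N^{1/3}$ relevant nodes, for every $K\ge2$ and every symmetric distribution of functions with $\chi>0$. The frozen core is that of all attractors, with no restriction on their periods or basins. The result includes the biased networks with $K\ge5$, where the method of \cite{md,ss} does not apply and the exponent $2/3$ rested on the simulations of \cite{moeller}. It also includes networks without constant functions. For the number of attractors, the superpolynomial growth of the mean \cite{troein,md} is strengthened to the statement that a typical network has $\exp(\Theta(N^{1/3}))$ of them.

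The proof separates two roles that the function $g$ plays in the earlier derivations. The existence of the frozen core follows from the annealed map $\phi$, which lies below the diagonal throughout the frozen phase and at criticality. The function $g$ is needed only near zero, where its curvature $\mu$ sets the size of the nonfrozen part. For biased functions, the trap space has $[4KN/(K-1)]^{2/3}\zeta$ free nodes in the limit, and nothing singular happens between $K=4$ and $K=5$.

Networks in which the number of inputs varies but is bounded are covered, since a function may ignore some of its arguments. One may also require the inputs of a node to be distinct from each other and from the node itself. This conditions on an event whose probability is bounded below, and it preserves (A), (B), and the orders of magnitude in (\ref{main}).

Three cases are not settled here. At the special points $\chi=0$, which include the networks made only of nested canalyzing or only of threshold functions, we have proved (A) under (\ref{contract}), but no scaling law. Without the symmetry (\ref{sym}), the magnetization has a dynamics of its own, which would have to be added to Sections \ref{freezing} to \ref{process}. Lastly, our proof of (A) is for parallel update. The trap space that we have constructed is invariant under every update scheme, but we have not shown that it also contains all attractors of other schemes.

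\end{document}
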